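\documentclass[12pt, leqno]{article}

\usepackage{amsmath,amssymb,theorem,latexsym}
\usepackage[all]{xy}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Dc}{\mathsf{D}^{b}_{c}}
\newcommand{\Dp}{\mathsf{D}^{+}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\gX}{\mathfrak{X}}
\newcommand{\gY}{\mathfrak{Y}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\tP}{\widetilde{\Phi}}
\newcommand{\tp}{\widetilde{\phi}}
\newenvironment{pf}{\par\noindent{\bf Proof.}\ }{\hfill $\Box$\par\medskip}

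\begin{document}
\title{Twisting Derived Equivalences,\\ Two Open Sets at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ben-Bassat proved that a relative Fourier-Mukai equivalence between
compact complex manifolds survives when the two sides are re-glued,
compatibly, into gerbes on twisted fibrations.  We give a short proof
of this theorem.  Nakayama's lemma shows that the equivalence
restricts to every open subset of the base, and the Mayer-Vietoris
triangle puts the restrictions back together.  The only deep input is
Grauert's coherence theorem.  The argument needs no Serre duality, no
equivalence criterion, and no inverse or twisted kernel.
\end{abstract}

\tableofcontents

\section{Introduction}

Mukai's duality for abelian varieties \cite{Mukai} works in families,
and a family can be taken apart over an open cover of its base and
re-glued.  Re-gluing by automorphisms changes the space, and re-gluing
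the sheaves by line bundles produces a gerbe.  A Fourier-Mukai
transform can exchange these two operations, so one expects it to
relate a gerbe on a twist of one fibration to a gerbe on a twist of
the other.  Ben-Bassat made this precise in the following theorem
\cite[Theorems 1.1 and 5.11]{BB}.  Its terms are recalled in section
\ref{sec:duality}, where it is proven as Theorem \ref{theo:main}.

\begin{theo}[Ben-Bassat] \label{theo:intro}
Let $\pi: X \to B$ and $\rho: Y \to B$ be maps from compact connected
complex manifolds to a complex analytic space, with $\rho$ flat.  Write
$p$ and $q$ for the projections of $X \times_{B} Y$ to $X$ and $Y$.
Let $\cP$ be a coherent sheaf on $X \times_{B} Y$ which is flat over
$Y$, and put
\[ \phi(\cS) = p_{*}(\cP \otimes q^{*}\cS). \]
Assume that $\Phi = R\phi : \Dc(Y) \to \Dc(X)$ is an equivalence.  If
$\gX$ is a $\Phi$-compatible gerbe on a twisted version of $X$, and
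$\gY$ is $\Phi$-dual to $\gX$, then the restrictions of $\phi$ glue to
a functor $\tp$, and
\[ \tP = R\tp : \Dc(\gY,-1) \to \Dc(\gX,-1) \]
is an equivalence.
\end{theo}

The theorem grew out of the work of C\u{a}ld\u{a}raru \cite{Cal} and
of Donagi and Pantev \cite{DP} on genus one fibrations, and is used in
\cite{BB} to settle the conjectures of \cite{DP}.  The proof there
applies the criterion of Bondal-Orlov and Bridgeland.  This calls for
Serre functors on both gerbes, both adjoints of $\tP$, a spanning
class, indecomposability, and a comparison of the Serre functors.  A
second method \cite[Theorem 5.12]{BB} assumes from the start that the
inverse of $\Phi$ is given by a shifted sheaf.  A third, which goes
back to \cite{Cal}, descends $\cP$ to a twisted kernel and then shows
that this kernel gives an equivalence; Hartlieb and Shah \cite{HS}
recently carried it out for algebraic abelian fibrations.

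Our proof has two steps.  The first (Proposition \ref{prop:local})
involves no gerbes: $\Phi$ remains an equivalence over every open
subset of $B$.  This is taken for granted in \cite{BB}.  It needs an
argument, because coherent analytic sheaves do not in general extend
from open subsets.  However, those supported on a fiber do extend, and
Nakayama's lemma reduces the question to them.  The second step
(Proposition \ref{prop:two}) is formal: if $\tP$ is an equivalence
over $U$, $V$ and $U \cap V$, then it is one over $U \cup V$.  With
only two open sets there is no cocycle condition, so complexes can be
glued by taking a cone.  Neither step uses the flatness of $\rho$ or
the connectedness of $X$ and $Y$.

Both steps have precedents.  The closest to the first is due to
Arinkin, Block and Pantev \cite{ABP}, who compare an analytic integral
transform on compactly supported complexes with the same transform on
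all coherent complexes.  Their adjoint comes from analytic duality
theory.  We avoid that theory by means of the familiar formula for the
left adjoint of a pullback of perfect complexes (dualize, push
forward, dualize), which is the functor $f_{+}$ of \cite{Lurie}.  The
reduction to fibers is in the spirit of the algebraic fiberwise
criteria of \cite{HLS, GLMP}.  Gluing over two open sets and induction
on the size of a cover are standard devices, see \cite{BF, BVdB}, and
the local nature of full faithfulness for algebraic Fourier-Mukai
functors is treated in \cite{BS}.  Our contribution is to show that
these elementary tools are enough for the whole theorem.

\section{Notation and Conventions}

\subsection{Spaces and Categories}

Analytic spaces are Hausdorff and carry the classical topology.  We
write $\Mod(M)$ for the category of all $\cO_{M}$-modules, $\Dp(M)$
for its bounded below derived category, and $\Dc(M)$ for the full
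subcategory of complexes with bounded coherent cohomology.  We put
$E^{\vee} = R\sHom(E,\cO_{M})$.  Tensor products of complexes are
derived.

Throughout, $X$ and $Y$ are compact complex manifolds over $B$, the
sheaf $\cP$ on $Z = X \times_{B} Y$ is coherent and flat over $Y$, and
$\Phi: \Dc(Y) \to \Dc(X)$ is an equivalence.  For $U \subset B$ open,
$X_{U}$, $Y_{U}$ and $Z_{U}$ are the preimages of $U$.  The
projections $p: Z_{U} \to X_{U}$ and $q: Z_{U} \to Y_{U}$ are proper.
The formula for $\phi$ defines a left exact functor
$\phi_{U}: \Mod(Y_{U}) \to \Mod(X_{U})$, and we let
$\Phi_{U} = R\phi_{U}$.

\subsection{Standard Facts}

Besides the usual formalism of derived functors, we use the following.

\begin{itemize}
\item[(F1)] The higher direct images of a coherent sheaf under a
proper holomorphic map are coherent \cite[Chapter 10]{GR}.

\item[(F2)] If $f$ is a proper map of locally compact spaces and $F$
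is a bounded below complex of sheaves, then the stalk $(Rf_{*}F)_{x}$
is the cohomology of the topological restriction of $F$ to
$f^{-1}(x)$.  Sheaves on a compact subset of a real $n$-manifold have
no cohomology above degree $n$, so $p_{*}$ and $q_{*}$ have finite
cohomological dimension \cite[Chapters II and III]{KS}.

\item[(F3)] On a complex manifold $M$ every object of $\Dc(M)$ is
perfect: by the syzygy theorem, it is locally isomorphic to a complex
of finite free modules lying in a fixed finite range of degrees.  For
a perfect complex $E$ on any ringed space, $E^{\vee}$ is perfect, its
formation commutes with derived pullback, $E^{\vee\vee} \cong E$, and
$\Hom(F \otimes E, G) \cong \Hom(F, E^{\vee} \otimes G)$
\cite[Cohomology of Sheaves]{Stacks}.

\item[(F4)] A left adjoint of an exact functor of triangulated
categories is exact, in such a way that the unit and counit commute
with the shift \cite[Section 8]{Keller}.
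\end{itemize}

\section{Basic Techniques}

\subsection{The Transform and its Left Adjoint}

We first check that the derived functor of $\phi_{U}$ is the usual
integral transform.

\begin{lem} \label{lem:formula}
For $E \in \Dp(Y_{U})$ there is a canonical isomorphism
\[ \Phi_{U}(E) \cong Rp_{*}(\cP \otimes Lq^{*}E). \]
\end{lem}

\begin{pf}
Since $\cP$ is flat over $Y$, the functor
$\cS \mapsto \cP \otimes q^{*}\cS$ is exact and computes
$\cP \otimes Lq^{*}(-)$.  We must show that it sends an injective
module $I$ to a $p_{*}$-acyclic one.  Now $I$ is a direct summand of
its sheaf $J$ of discontinuous sections,
$J(W) = \prod_{y \in W} I_{y}$.  Continuous functions $c$ act
$\cO_{Y}$-linearly on $J$ by $(s_{y}) \mapsto (c(y)s_{y})$, and hence
act on $\cP \otimes q^{*}J$.  As $q$ embeds each fiber of $p$ in
$Y_{U}$, partitions of unity on $Y_{U}$ show that $\cP \otimes q^{*}J$
restricts to a fine sheaf on each fiber.  We conclude by (F2).
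\end{pf}

By (F1)--(F3), $\Phi_{U}$ takes $\Dc(Y_{U})$ to $\Dc(X_{U})$, and we
can define a functor in the other direction by
\[
\Psi_{U}: \Dc(X_{U}) \to \Dc(Y_{U}), \qquad
\Psi_{U}(G) = \big(Rq_{*}(\cP \otimes Lp^{*}G^{\vee})\big)^{\vee}.
\]
Both functors commute with restriction to smaller open subsets of $B$.
Both send multiplication by a function $t \in \cO_{B}(U)$ to
multiplication by $t$, because $\pi p = \rho q$.

\begin{lem} \label{lem:adjoint}
The functor $\Psi_{U}$ is left adjoint to
$\Phi_{U}: \Dc(Y_{U}) \to \Dc(X_{U})$.  The unit and counit commute
with restriction to open subsets of $U$.
\end{lem}

\begin{pf}
The adjunction between pullback and pushforward, together with (F3),
gives
\begin{align*}
\Hom(G, \Phi_{U}E)
&\cong \Hom(Lp^{*}G,\ \cP \otimes Lq^{*}E) \\
&\cong \Hom(Lq^{*}E^{\vee},\ \cP \otimes Lp^{*}G^{\vee}) \\
&\cong \Hom(E^{\vee},\ Rq_{*}(\cP \otimes Lp^{*}G^{\vee}))
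\ \cong\ \Hom(\Psi_{U}G, E).
\end{align*}
Each of these isomorphisms is natural and commutes with restriction.
\end{pf}

\subsection{Shrinking the Base}

The next lemma is Nakayama's lemma for a map of long exact sequences.

\begin{lem} \label{lem:nakayama}
Let $t$ lie in the maximal ideal of a Noetherian local ring $R$.
Consider a commutative diagram of finitely generated $R$-modules with
exact rows
\[
\xymatrix{
\cdots \ar[r] & K^{i} \ar[r]^{t} \ar[d]^{e} & K^{i} \ar[r] \ar[d]^{e}
& \bar{K}^{i} \ar[r]^{\delta} \ar[d]^{\bar{e}}
& K^{i+1} \ar[r]^{t} \ar[d]^{e} & \cdots \\
\cdots \ar[r] & L^{i} \ar[r]^{t} & L^{i} \ar[r]
& \bar{L}^{i} \ar[r]^{\delta} & L^{i+1} \ar[r]^{t} & \cdots
}
\]
If $\bar{e}$ is bijective in all degrees, then so is $e$.
\end{lem}

\begin{pf}
Suppose $a \in K^{i}$ and $e(a) = 0$.  Then $a$ maps to zero in
$\bar{K}^{i}$, so $a = ta'$.  Since $te(a') = 0$, we have
$e(a') = \delta \bar{e}(c) = e(\delta c)$ for some
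$c \in \bar{K}^{i-1}$.  Thus $a = t(a' - \delta c) \in t \ker e$, and
$\ker e = 0$ by Nakayama's lemma.

Now let $l \in L^{i}$, and write its image in $\bar{L}^{i}$ as
$\bar{e}(c)$.  Then $e(\delta c) = 0$, so $\delta c = 0$, and $c$ is
the image of some $a \in K^{i}$.  Thus $l - e(a) \in tL^{i}$, and $e$
is onto, again by Nakayama's lemma.
\end{pf}

\begin{prop} \label{prop:local}
For every open $U \subset B$, the functor
$\Phi_{U}: \Dc(Y_{U}) \to \Dc(X_{U})$ is an equivalence.
\end{prop}

\begin{pf}
We show that the unit and counit of Lemma \ref{lem:adjoint} are
invertible.  For $U = B$ they are, since $\Phi$ is an equivalence.

Let $E \in \Dc(Y_{U})$, $y \in Y_{U}$ and $b = \rho(y)$.  We claim
that the counit $\varepsilon_{E}: \Psi_{U}\Phi_{U}E \to E$ is
invertible at $y$, meaning that it is bijective on the stalks at $y$
of the cohomology sheaves.  We may shrink $U$ around $b$, so we can
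assume that $b$ is the only common zero of functions
$t_{1}, \dots, t_{r} \in \cO_{B}(U)$.  Put $E_{0} = E$ and choose
distinguished triangles
\[
E_{k-1} \xrightarrow{\ t_{k}\ } E_{k-1} \longrightarrow E_{k}
\longrightarrow E_{k-1}[1], \qquad k = 1, \dots, r.
\]
The complex $E_{r}$ is acyclic wherever some $t_{k}$ is invertible, so
its cohomology is supported on the compact set $\rho^{-1}(b)$.  Its
extension by zero therefore belongs to $\Dc(Y)$.  The counit is
invertible on that extension, and restricting to $U$ we see that
$\varepsilon_{E_{r}}$ is invertible.

By (F4), the counit maps the image of the $k$-th triangle under
$\Psi_{U}\Phi_{U}$ to the triangle itself.  In both triangles the
first arrow is multiplication by $t_{k}$.  Take cohomology stalks at
$y$ and apply Lemma \ref{lem:nakayama} with $R = \cO_{Y,y}$: if
$\varepsilon_{E_{k}}$ is invertible at $y$, then so is
$\varepsilon_{E_{k-1}}$.  After $r$ steps we obtain the claim.

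The same argument, applied to $G \in \Dc(X_{U})$ at a point of
$X_{U}$, shows that the unit $G \to \Phi_{U}\Psi_{U}G$ is invertible.
\end{pf}

\section{Presentations and Duality} \label{sec:duality}

The definitions in this section and the formula for $\tp$ come from
\cite[Sections 4 and 5]{BB}.  We record them over an arbitrary open
subset of $B$.

\subsection{Sheaves on a Presentation}

Fix an open cover $\{U_{i}\}$ of $B$, with intersections $U_{ij}$,
$U_{ijk}$.  A twisted version of $X$ is glued from the $X_{U_{i}}$ by
a cocycle of automorphisms $f_{ij}$ of $X_{U_{ij}}$ over $B$.  A
presentation of a gerbe $\gX$ on it consists of line bundles $L_{ij}$
on $X_{U_{ij}}$, with isomorphisms
$L_{jk} \otimes f_{jk}^{*}L_{ij} \to L_{ik}$ and $\cO \to L_{ii}$
obeying the associativity and unit laws.  In terms of the
autoequivalences $A_{ij} = L_{ij} \otimes f_{ij}^{*}(-)$, these give
isomorphisms $\id \cong A_{ii}$ and
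\[
\theta_{ijk}: A_{jk}A_{ij} \to A_{ik}, \qquad
\theta_{ikl} \circ A_{kl}\theta_{ijk}
= \theta_{ijl} \circ \theta_{jkl}A_{ij}.
\]

For $W \subset B$ open, let $\Mod(\gX_{W})$ be the abelian category of
families $\cS_{i} \in \Mod(X_{W \cap U_{i}})$ equipped with
isomorphisms
\begin{equation} \label{eqn:cocycle}
\kappa_{ij}: A_{ij}\cS_{i} \to \cS_{j}, \qquad
\kappa_{jk} \circ A_{jk}\kappa_{ij} = \kappa_{ik} \circ \theta_{ijk},
\end{equation}
on the overlaps.  These are the sheaves of weight $-1$ on the part of
$\gX$ over $W$.  Such a sheaf is coherent if all the $\cS_{i}$ are.  We
drop the weight from the notation, so that
$\Dc(\gX_{B}) = \Dc(\gX,-1)$.  Like any category of twisted sheaves,
$\Mod(\gX_{W})$ has enough injectives \cite[Section 2.1]{Cal}.  If
$W \subset U_{i}$, the twisting disappears: the functor
\begin{equation} \label{eqn:chart}
\Mod(\gX_{W}) \to \Mod(X_{W}), \qquad \cS \mapsto \cS_{i},
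\end{equation}
is an equivalence, with inverse
$F \mapsto (A_{ij}F, \theta_{ijk})_{j,k}$.

For $V \subset W$, restriction $F \mapsto F|_{V}$ and extension by
zero $E \mapsto E_{!}$ are defined one index at a time, since the
$A_{ij}$ commute with both.  They are exact and adjoint.  Hence for
$E \in \Dp(\gX_{V})$ and $F \in \Dp(\gX_{W})$, restriction to $V$ is a
bijection
\begin{equation} \label{eqn:shriek}
\Hom(E_{!}, F) \cong \Hom(E, F|_{V}).
\end{equation}
If $W = U \cup V$, then every $F \in \Dp(\gX_{W})$ sits in the
Mayer-Vietoris triangle
\begin{equation} \label{eqn:MV}
(F|_{U \cap V})_{!} \to (F|_{U})_{!} \oplus (F|_{V})_{!} \to F
\to (F|_{U \cap V})_{!}[1],
\end{equation}
as the first three terms form a short exact sequence of complexes on
every stalk.

\subsection{The Dual Gerbe} \label{ssec:dual}

Let $\gY$ be a gerbe on a twisted version of $Y$, presented on the
same cover by functors $C_{ij} = M_{ij} \otimes g_{ij}^{*}(-)$ and
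isomorphisms $\tau_{ijk}: C_{jk}C_{ij} \to C_{ik}$.

\begin{defi} \label{defi:dual}
The gerbe $\gX$ is $\Phi$-compatible, with $\Phi$-dual $\gY$, if their
presentations can be chosen so that over the $U_{ij}$ there are
natural isomorphisms $u_{ij}: A_{ij}\Phi \to \Phi C_{ij}$, commuting
with restriction to open subsets of the base, such that over $U_{ijk}$
\begin{equation} \label{eqn:dual}
\Phi\tau_{ijk} \circ u_{jk}C_{ij} \circ A_{jk}u_{ij}
= u_{ik} \circ \theta_{ijk}\Phi .
\end{equation}
\end{defi}

In \cite[Definitions 5.6 and 5.8]{BB} this relation is expressed
through a quasi-inverse $\Psi$ and an isomorphism
$\iota: \id \to \Phi\Psi$.  There $C_{ij}$ is identified with
$\Psi A_{ij}\Phi$, and $\tau_{ijk}$ is defined as the composition
\[
\Psi A_{jk}\Phi\Psi A_{ij}\Phi \xrightarrow{\ \iota^{-1}\ }
\Psi A_{jk}A_{ij}\Phi \xrightarrow{\ \theta_{ijk}\ } \Psi A_{ik}\Phi .
\]
With $u_{ij} = \iota A_{ij}\Phi$, equation (\ref{eqn:dual}) is then
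just the naturality of $\iota$.  So every dual pair in the sense of
\cite{BB} satisfies Definition \ref{defi:dual}.  As in the
construction of $\tp$ in \cite{BB}, the $u_{ij}$ are defined on all
$\cO$-modules.  This is no restriction, see subsection
\ref{ssec:coherent}.

\subsection{The Glued Functor}

Taking cohomology in degree zero turns $u_{ij}$ into an isomorphism
$A_{ij}\phi \to \phi C_{ij}$, which satisfies (\ref{eqn:dual}) with
$\phi$ in place of $\Phi$.  Define
\[
\tp_{W}: \Mod(\gY_{W}) \to \Mod(\gX_{W}), \qquad
(\cS_{i}, \kappa_{ij}) \mapsto (\phi\cS_{i}, \lambda_{ij}),
\]
where $\lambda_{ij} = \phi(\kappa_{ij}) \circ u_{ij}$.  The
$\lambda_{ij}$ satisfy (\ref{eqn:cocycle}), because naturality of
$u_{jk}$ and (\ref{eqn:dual}) give
\begin{align*}
\lambda_{jk} \circ A_{jk}\lambda_{ij}
&= \phi(\kappa_{jk} \circ C_{jk}\kappa_{ij})
\circ u_{jk}C_{ij} \circ A_{jk}u_{ij} \\
&= \phi(\kappa_{ik}) \circ \phi\tau_{ijk}
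\circ u_{jk}C_{ij} \circ A_{jk}u_{ij}
\ =\ \lambda_{ik} \circ \theta_{ijk}.
\end{align*}
The functor $\tp_{W}$ is left exact.  Let
$\tP_{W}: \Dp(\gY_{W}) \to \Dp(\gX_{W})$ be its right derived functor.

\begin{lem} \label{lem:glued}
The functors $\tP_{W}$ commute with restriction and with extension by
zero, and they preserve $\Dc$.  For $W \subset U_{i}$, the
equivalences (\ref{eqn:chart}) identify $\tP_{W}$ with $\Phi_{W}$.
\end{lem}

\begin{pf}
The last statement holds for $\tp_{W}$ and $\phi_{W}$, and so for their
derived functors.  Restriction commutes with $\tp$, and it preserves
injectives because it has an exact left adjoint; so it commutes with
$\tP$.  Thus $\tP_{W}$ is locally $\Phi$, and preserves $\Dc$ by Lemma
\ref{lem:formula}, (F1) and (F2).  Finally, let $V \subset W$ and
$E \in \Dp(\gY_{V})$.  Then $\tP_{W}(E_{!})$ restricts to $\tP_{V}E$
over $V$, and by Lemma \ref{lem:formula} and (F2) its stalks over
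$W \setminus V$ are acyclic.  Hence the map
$(\tP_{V}E)_{!} \to \tP_{W}(E_{!})$ given by (\ref{eqn:shriek}) is an
isomorphism.
\end{pf}

\subsection{The Twisted Equivalence}

Call an open set $W \subset B$ {\it good} if
$\tP_{W}: \Dc(\gY_{W}) \to \Dc(\gX_{W})$ is an equivalence.  From now
on we omit the subscript of $\tP$.

\begin{prop} \label{prop:two}
If $U$, $V$ and $U \cap V$ are good, then so is $W = U \cup V$.
\end{prop}

\begin{pf}
Let $T$ be one of the three good sets.  Suppose that
$E \in \Dc(\gY_{T})$, and that $F \in \Dp(\gY_{W})$ has
$F|_{T} \in \Dc(\gY_{T})$.  Then
\begin{equation} \label{eqn:key}
\tP: \Hom(E_{!}, F) \to \Hom(\tP(E_{!}), \tP F)
\quad \text{is bijective.}
\end{equation}
Indeed, by Lemma \ref{lem:glued} and (\ref{eqn:shriek}), restriction
to $T$ identifies this map with
$\Hom(E, F|_{T}) \to \Hom(\tP E, \tP(F|_{T}))$.

Now let $E, F \in \Dc(\gY_{W})$.  Apply $\Hom(-,F)$ to the triangle
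(\ref{eqn:MV}) for $E$, and $\Hom(-,\tP F)$ to its image under $\tP$.
By (\ref{eqn:key}) and the five lemma,
$\Hom(E,F) \to \Hom(\tP E, \tP F)$ is bijective.  So $\tP$ is fully
faithful over $W$.

Let $G \in \Dc(\gX_{W})$.  For each of the three sets $T$, choose
$E_{T} \in \Dc(\gY_{T})$ and an isomorphism $\tP E_{T} \cong G|_{T}$.
This identifies $\tP((E_{T})_{!})$ with $(G|_{T})_{!}$.  By
(\ref{eqn:key}), the first arrow of the triangle (\ref{eqn:MV}) for
$G$ is the image of a morphism
\[
h = (h_{U}, h_{V}): (E_{U \cap V})_{!} \to (E_{U})_{!} \oplus (E_{V})_{!}.
\]
A cone $E$ of $h$ therefore satisfies $\tP E \cong G$.  It remains to
see that $E \in \Dc(\gY_{W})$.  Over $U \cap V$ the maps $h_{U}$ and
$h_{V}$ are invertible, since their images under $\tP$ are and
$U \cap V$ is good.  Over $U \setminus V$ the source and target of
$h_{V}$ have zero stalks.  So $h_{V}$ is invertible over all of $U$,
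and $E|_{U} \cong E_{U}$.  Likewise $E|_{V} \cong E_{V}$.  Hence $E$
has bounded coherent cohomology.
\end{pf}

\begin{theo} \label{theo:main}
Let $X$ and $Y$ be compact complex manifolds over a complex analytic
space $B$.  Let $\cP$ be a coherent sheaf on $X \times_{B} Y$, flat
over $Y$, such that $\Phi: \Dc(Y) \to \Dc(X)$ is an equivalence.  If
$\gX$ is $\Phi$-compatible with $\Phi$-dual $\gY$, then
\[ \tP = R\tp: \Dc(\gY,-1) \to \Dc(\gX,-1) \]
is an equivalence.
\end{theo}

\begin{pf}
Every open subset of a single $U_{i}$ is good, by Lemma
\ref{lem:glued} and Proposition \ref{prop:local}.  By induction on
$n$, every open $W \subset U_{i_{1}} \cup \dots \cup U_{i_{n}}$ is
good: apply Proposition \ref{prop:two} to $W \cap U_{i_{1}}$ and
$W \cap (U_{i_{2}} \cup \dots \cup U_{i_{n}})$, whose intersection
lies in $U_{i_{1}}$.  Finitely many of the $U_{i}$ cover the compact
set $\pi(X) \cup \rho(Y)$.  Their union $W$ is good, and
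$\gX_{W} = \gX$, $\gY_{W} = \gY$.
\end{pf}

\section{Conclusions and Complements}

The proof of Theorem \ref{theo:intro} is now complete.  The smoothness
of $X$ and $Y$ served to construct the adjoint in the untwisted
setting.  On the gerbes themselves we needed only injective
resolutions, restriction and extension by zero.

\subsection{Compatibility on Coherent Sheaves} \label{ssec:coherent}

We end with a comment on the definitions, which was not used above.
In \cite{BB} the transition functors are regarded sometimes as acting
on all modules and sometimes as acting on coherent ones.  The
following proposition shows that the two conventions give the same
dual pairs.  It also supplies the isomorphisms of sheaves asked for in
\cite[Remark 5.10]{BB}.  The argument is a variant of the usual one
comparing two families of simple sheaves.

\begin{prop} \label{prop:kernels}
Let $\cP'$ and $\cP''$ be coherent sheaves on $Z_{U}$, flat over
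$Y_{U}$, with transforms $\Phi'$ and $\Phi''$.  Assume that $\Phi'$ is
fully faithful on $\Dc(Y_{U})$.  Then every isomorphism
$u: \Phi' \to \Phi''$ of functors $\Coh(Y_{U}) \to \Dc(X_{U})$ is
induced by a unique isomorphism $\cP' \to \cP''$.
\end{prop}

\begin{pf}
View both kernels on the manifold $X \times Y_{U}$, and write $q$ for
its projection to $Y_{U}$.  For $y \in Y_{U}$ put
$R_{k} = \cO_{Y}/\gm_{y}^{k}$.  By naturality $u(R_{k})$ is
$R_{k}$-linear, so it is an isomorphism
$\cP'/\gm_{y}^{k}\cP' \to \cP''/\gm_{y}^{k}\cP''$ of sheaves on the
product, and it lifts $u(R_{1})$.  By Krull's intersection theorem, at
most one map $\cP' \to \cP''$ has these reductions for all $y$ and
$k$.  This proves uniqueness.

The complex $K = Rq_{*}R\sHom(\cP',\cP'')$ is perfect.  The projection
formula and flatness give
\[
H^{i}(K \otimes R_{k}) = \Ext^{i}(\cP', \cP''/\gm_{y}^{k}\cP'').
\]
For $k = 1$ this vanishes when $i < 0$.  When $i = 0$ it is the line
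spanned by $u(R_{1})$, since $\Phi'$ is fully faithful.  So a minimal
free model of $K$ near $y$ has the form
$\cO \xrightarrow{d} \cO^{n} \to \cdots$, starting in degree zero.  In
this model $u(R_{k})$ is a unit of $R_{k}$ killed by $d$.  Thus
$d \equiv 0$ modulo $\gm_{y}^{k}$ for all $k$, and $d = 0$ near $y$.
Therefore $N = q_{*}\sHom(\cP',\cP'')$ is a line bundle, and the
evaluation map $e: \cP' \otimes q^{*}N \to \cP''$ is invertible modulo
every $\gm_{y}$.  By Nakayama's lemma and the flatness of $\cP''$, it
is invertible.

By full faithfulness, $e^{-1} \circ u$ is the image under $\Phi'$ of a
natural isomorphism $v: \id \to N \otimes (-)$ on $\Coh(Y_{U})$.  Its
value on $\cO$ is a trivialization $s$ of $N$.  By naturality $v$
agrees with $s \otimes \id$ on quotients of finite free modules, in
particular on sheaves of finite length, and hence on all coherent
sheaves by Krull's theorem.  So $u$ is induced by
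$e \circ (\id \otimes q^{*}s)$.
\end{pf}

The functors $A_{ij}\Phi$ and $\Phi C_{ij}$ are equivalences by
Proposition \ref{prop:local}.  Their kernels
\[
p^{*}L_{ij} \otimes (f_{ij} \times 1)^{*}\cP
\qquad \text{and} \qquad
(1 \times g_{ij})_{*}(\cP \otimes q^{*}M_{ij})
\]
are coherent and flat over $Y$.  So if the $u_{ij}$ are given only on
coherent sheaves, they come from isomorphisms of kernels, and thereby
extend to all modules.  Both sides of (\ref{eqn:dual}) are then
induced by isomorphisms of kernels, and these are equal by uniqueness.
Thus Definition \ref{defi:dual} holds as stated, and Theorem
\ref{theo:main} applies.

\end{document}
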